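\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Weak compactness of integration operators]{Weak compactness of integration operators on the whole scale of average radial integrability spaces}
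\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the study of the weak compactness of the integration operators
\[
T_g(f)(z)=\int_0^z f(w)g'(w)\,dw
\]
on the spaces $RM(p,q)$, $1\le p,q\le+\infty$, and we determine their weak essential norms up to constants. On $RM(p,\infty)$, $1<p<+\infty$, the operator $T_g$ is weakly compact exactly when $(1-|z|)g'(z)$ tends to zero along every tangential sequence. On $RM(1,\infty)$ and on $H^\infty$ every weakly compact $T_g$ is compact, and on $H^\infty$ the essential and weak essential norms are equal. We also show that the converse Littlewood-Paley inequality fails in $RM(p,\infty)$ for every finite $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Each function $g$ in the space $\mathcal H(\D)$ of analytic functions on the unit disc induces an integration operator
\[
T_g(f)(z)=\int_0^z f(w)g'(w)\,dw,\qquad f\in\mathcal H(\D).
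\]
By the work of Ch.~Pommerenke \cite{Pom} and of A.~Aleman and A.~G.~Siskakis \cite{AS1,AS2}, its boundedness and compactness are described by $BMOA$ and $VMOA$ on the Hardy spaces, and by the Bloch space $\B$ and the little Bloch space $\B_0$ on the Bergman spaces. Both families belong to the scale $RM(p,q)$ of spaces of average radial integrability (see Definition~\ref{def:RM}), since $RM(\infty,q)=H^q$ and $RM(p,p)=A^p$.

These spaces are reflexive when $1<p\le+\infty$ and $1<q<+\infty$. Outside that range, T.~Aguilar-Hern\'andez, M.~D.~Contreras and L.~Rodr\'iguez-Piazza \cite[Theorem 1.1]{ACR2} proved the following for $g\in\B$. The operator $T_g$ is weakly compact on $RM(p,1)$, $p<+\infty$, if and only if $g\in\B_0$; on $RM(1,q)$, $1<q<+\infty$, if and only if $g$ is in the weakly little Bloch space $\B_{0,w}$; and on $RM(p,\infty)$, $1<p<+\infty$, if and only if its range lies in $RM(p,0)$, the closure of the polynomials. The analogue of the last statement for $H^\infty$ is due to Contreras, J.~A.~Pel\'aez, Pommerenke and J.~R\"atty\"a \cite{CPPR}.

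Three questions remain when $q=+\infty$. Which symbols satisfy the range condition in $RM(p,\infty)$? What happens in $RM(1,\infty)$, where this condition does not imply weak compactness \cite[Example 6.3]{ACR2}? Can $T_g$ be weakly compact on $H^\infty$ without being compact? We know of no earlier answer to any of them. In particular, the later identification of $RM(p,q)$ with a tent space \cite{AG} requires finite exponents.

We answer the three questions and give a quantitative form of all the cases. Write $\|T\|_e$ and $\|T\|_w$ for the distances from $T$ to the compact and to the weakly compact operators. Call a sequence $\{z_n\}\subset\D$ \emph{tangential} if it converges to some $\zeta\in\T=\partial\D$ and $(1-|z_n|)/|\zeta-z_n|\to0$. The \emph{tangentially little Bloch space} $\B_{0,t}$ consists of those $g\in\B$ such that $(1-|z_n|^2)g'(z_n)\to0$ for every tangential sequence. Distances between symbols are taken in the Bloch norm.

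\begin{theorem}\label{thm:main}
Let $g\in\B$.
\begin{enumerate}
\item On $RM(p,\infty)$, $1<p<+\infty$, we have $\|T_g\|_w\asymp\dist(g,\B_{0,t})$. In particular, $T_g$ is weakly compact if and only if $g\in\B_{0,t}$ (see Theorem~\ref{thm:pinfty}).
\item On $RM(1,\infty)$, and on $RM(p,1)$ for $1\le p<+\infty$, we have $\|T_g\|_w\asymp\|T_g\|_e\asymp\dist(g,\B_0)$ (see Theorems~\ref{thm:1infty} and~\ref{thm:p1}).
\item On $RM(1,q)$, $1<q<+\infty$, we have $\|T_g\|_w\asymp\dist(g,\B_{0,w})$ (see Theorem~\ref{thm:1q}).
\item If $T_g$ is bounded on $H^\infty$ and $Sf(z)=zf(z)$, then, on $H^\infty$,
\[
\|T_g\|_w=\|T_g\|_e=\lim_{N\to\infty}\|T_gS^N\|.
\]
In particular, $T_g$ is weakly compact if and only if it is compact (see Theorem~\ref{thm:Hinfty}).
\end{enumerate}
\end{theorem}

The only non-reflexive space missing from this list is $H^1$, where J.~Laitila, S.~Miihkinen and P.~J.~Nieminen \cite{LMN} proved that $\|T_g\|_w\asymp\dist(g,VMOA)$. Thus every pair $(p,q)$ is now covered. The case $A^1$ of statement (2) was also known (see \cite{MNX}).

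In Section 3 we express the three distances through the size of $(1-|z|^2)|g'(z)|$. For $H^\infty$ we do not obtain a condition of this kind: in terms of $g$, the limit in statement (4) involves the norm of the space of Cauchy transforms, as does the boundedness criterion of \cite{CPPR}. Proposition~\ref{prop:Cauchy} shows that this norm is intrinsic to the problem.

In Section 4 we show that the converse Littlewood-Paley inequality, which was left open in \cite[Section 3.2]{ACR2} for $RM(p,\infty)$, is false in these spaces. We then prove an estimate along a single radius, on which statement (1) and the case $RM(1,\infty)$ rest. Theorem~\ref{thm:main} is proved in Section 5.

We write $a\lesssim b$ when $a\le Cb$ for a constant $C$ that, unless otherwise stated, depends only on $p$ and $q$, and $a\asymp b$ when also $b\lesssim a$. The exponent conjugate to $q$ is $q'$. An operator \emph{fixes a copy of $\ell^\infty$} if it is bounded below on a subspace isomorphic to $\ell^\infty$. Results from \cite{ACR1,ACR2} are numbered as in their arXiv versions.

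\section{Definitions and first estimates}

We denote by $m$ and $dA$ the normalized Lebesgue measures on $\T$ and $\D$.

\begin{definition}\label{def:RM}
Let $1\le p,q\le+\infty$. For a continuous function $f$ on $\D$, let $R_p(f,\xi)$ be the norm of $r\mapsto f(r\xi)$ in $L^p[0,1]$, and let $\rho_{p,q}(f)$ be the norm of $\xi\mapsto R_p(f,\xi)$ in $L^q(\T,m)$. Then
\[
RM(p,q)=\{f\in\mathcal H(\D):\rho_{p,q}(f)<+\infty\}.
\]
For $p<+\infty$, the subspace $RM(p,0)$ of $RM(p,\infty)$ is defined by the condition $\sup_{\xi\in\T}\int_s^1|f(r\xi)|^p\,dr\to0$ as $s\to1$.
\end{definition}

\begin{definition}
Put $\beta_g(z)=(1-|z|^2)|g'(z)|$, so that $\|g\|_\B=|g(0)|+\sup_\D\beta_g$. The spaces $\B_0$, $\B_{0,t}$ and $\B_{0,w}$ are, in this order, the kernels of the following seminorms on $\B$:
\begin{align*}
\lambda_0(g)&=\limsup_{|z|\to1}\beta_g(z),\\
\lambda_t(g)&=\sup\Bigl\{\limsup_{n\to\infty}\beta_g(z_n):\ \{z_n\}\text{ is tangential}\Bigr\},\\
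\lambda_w(g)&=\esssup_{\zeta\in\T}\ \limsup_{r\to1}\beta_g(r\zeta).
\end{align*}
\end{definition}

We will use the following known facts.

\begin{proposition}\label{prop:known}
Let $1\le p<+\infty$ and $1\le q\le+\infty$.
\begin{enumerate}
\item \cite[Section 2]{ACR1} We have $R_p(f,\xi)\le\rho_{p,\infty}(f)$ for every $\xi\in\T$, and
\[
|f(z)|+(1-|z|)|f'(z)|\lesssim\frac{\rho_{p,q}(f)}{(1-|z|)^{\frac1p+\frac1q}},\qquad f\in\mathcal H(\D),\ z\in\D.
\]
The space $RM(p,0)$ is the closure of the polynomials in $RM(p,\infty)$.
\item \cite[Proposition 3.2 and Theorem 5.3]{ACR2} If $g\in\B$, then $T_g$ is bounded on $RM(p,q)$ and on $RM(p,0)$, and
\[
\rho_{p,q}(T_gf)\le p\,\rho_{p,q}(\beta_gf)\le p\,\|g\|_\B\,\rho_{p,q}(f).
\]
If $g\in\B_0$, then $T_g$ is compact.
\item \cite[Theorem 1.1(2)]{ACR2} If $1<q<+\infty$ and $g\in\B_{0,w}$, then $T_g$ is weakly compact on $RM(1,q)$.
\end{enumerate}
\end{proposition}

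We also need two facts about Banach spaces. First, if $\mu$ is a finite measure and $Y$ is a Banach space, every relatively weakly compact subset of $L^1(\mu,Y)$ is uniformly integrable \cite[Section IV.2]{DU}. We refer to this as the Dunford-Pettis theorem. The second fact is the next lemma. Arguments of both kinds were used in \cite{LMN} to bound weak essential norms from below.

\begin{lemma}\label{lem:linfty}
Let $T$ be a bounded operator on a Banach space $X$, and let $J:\ell^\infty\to X$ be bounded, with $\|Je_n\|\le C$ for all $n$. Put $c=\limsup_n\|TJe_n\|$. Then $\|T\|_w\ge c/C$. If $c>0$, then $T$ fixes a copy of $\ell^\infty$.
\end{lemma}
\begin{proof}
A weakly compact operator defined on $c_0$ is compact, because its adjoint takes values in the Schur space $\ell^1$. Hence $\|WJe_n\|\to0$ for every weakly compact $W$, and $C\|T-W\|\ge c$. For the same reason, $TJ$ is not weakly compact if $c>0$. By Rosenthal's theorem \cite{Ros} (see also \cite[Section 5.5]{AK}), an operator defined on $\ell^\infty$ that is not weakly compact is bounded below on a subspace $Z$ isomorphic to $\ell^\infty$. Applying this to $TJ$, we see that $J$ is bounded below on $Z$ and $T$ is bounded below on $J(Z)$.
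\end{proof}

The elementary estimate
\begin{equation}\label{eq:kernel}
|1-rs\,\xi\overline\zeta|\asymp(1-r)+(1-s)+|\xi-\zeta|,\qquad r,s\in[0,1],\ \xi,\zeta\in\T,
\end{equation}
will be used repeatedly. Given $a=(1-\e)\zeta$, with $0<\e\le1/2$ and $\zeta\in\T$, we set
\begin{gather*}
I_a=\{\xi\in\T:|\xi-\zeta|\le\e\},\qquad Q_a=\{r\xi:\xi\in I_a,\ 1-2\e\le r<1\},\\
u_a(z)=\frac{\e^{3-\frac1p-\frac1q}}{(1-\overline az)^3}.
\end{gather*}

\begin{lemma}\label{lem:test}
Let $1\le p<+\infty$, $1\le q\le+\infty$ and $g,F\in\mathcal H(\D)$. Then
\begin{gather}
R_p(u_a,\xi)\lesssim\e^{-1/q}\Bigl(\frac{\e}{\e+|\xi-\zeta|}\Bigr)^2,\qquad\rho_{p,q}(u_a)\lesssim1,\label{eq:test1}\\
u_a(a)\ge\tfrac18\,\e^{-\frac1p-\frac1q},\qquad\beta_g(a)\le16\,\e^{1+\frac1p+\frac1q}|(T_gu_a)'(a)|,\label{eq:test2}\\
\e^3|F'(a)|\lesssim\int_{Q_a}|F|\,dA\lesssim\e^{1-\frac1p}\int_{I_a}R_p(F,\xi)\,dm(\xi).\label{eq:local}
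\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, $R_p(u_a,\xi)\lesssim\e^{3-1/p-1/q}(\e+|\xi-\zeta|)^{1/p-3}$. Since $3-1/p\ge2$, we get the first estimate in \eqref{eq:test1}, and the second follows by integration. Evaluation at $a$ gives \eqref{eq:test2}. Finally, $Q_a$ contains the disc of centre $a$ and radius $\e/4$, so \eqref{eq:local} follows from Cauchy's formula and H\"older's inequality.
\end{proof}

\section{On the distance to the little Bloch type spaces}

For $\zeta\in\T$ and $M>1$, consider the Stolz region
\[
\Gamma_M(\zeta)=\{z\in\D:|\zeta-z|<M(1-|z|)\}.
\]

\begin{lemma}\label{lem:Stolz}
A set $E\subset\D$ contains no tangential sequence if and only if it is covered by finitely many Stolz regions. Consequently, for $g\in\B$, the number $\lambda_t(g)$ is the infimum of those $\lambda>0$ for which $\{\beta_g>\lambda\}$ is covered by finitely many Stolz regions.
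\end{lemma}
\begin{proof}
A tangential sequence has only finitely many terms in each Stolz region. Conversely, suppose that $E$ is not covered by finitely many Stolz regions, and let $F=\overline E\cap\T$.

If $F$ is infinite, take points $\xi_n\in F$ converging to some $\zeta$, with $\xi_n\ne\zeta$, and points $z_n\in E$ with $|z_n-\xi_n|<|\zeta-\xi_n|/(n+1)$. Then $\{z_n\}$ is tangential.

If $F$ is finite, take $z_n\in E$ outside $\bigcup_{\xi\in F\cup\{1\}}\Gamma_n(\xi)$, for $n\ge2$. Then $1-|z_n|\le2/n$, so a subsequence converges to some $\zeta\in F$. It is tangential because $z_n\notin\Gamma_n(\zeta)$.

The last assertion follows because subsequences of tangential sequences are tangential.
\end{proof}

Let $\mathcal C_\zeta$ be the space of those $h\in\mathcal H(\D)$ such that $(\zeta-z)h'(z)$ is bounded. For such an $h$ and $\lambda>0$, the set $\{\beta_h>\lambda\}$ lies in one Stolz region, so $\mathcal C_\zeta\subset\B_{0,t}$. In the next proof we cut the reproducing formula along a level set. This device goes back to P.~Jones (see \cite{GZ}), and the formula for $\B_0$ is classical.

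\begin{proposition}\label{prop:dist}
For $g\in\B$ we have, with absolute constants,
\[
\dist(g,\B_0)\asymp\lambda_0(g),\qquad\dist(g,\B_{0,t})\asymp\lambda_t(g),\qquad\dist(g,\B_{0,w})\asymp\lambda_w(g).
\]
Moreover, $\B_{0,t}$ is the closed linear span of $\bigcup_{\zeta\in\T}\mathcal C_\zeta$ in $\B$.
\end{proposition}
\begin{proof}
Each of the three seminorms is at most the Bloch norm, and hence at most the distance to its kernel. For the reverse inequalities, given a measurable set $E\subset\D$, define $h_E$ by $h_E(0)=0$ and
\[
h_E'(z)=2\int_E\frac{(1-|w|^2)g'(w)}{(1-\overline wz)^3}\,dA(w).
\]
We have $h_\D'=g'$ and $\int_\D|1-\overline wz|^{-3}\,dA(w)\lesssim(1-|z|)^{-1}$ (see \cite[Chapter 1]{HKZ}). Therefore $h_E\in\B$, and for $E=\{\beta_g>\lambda\}$,
\begin{equation}\label{eq:cut}
\|g-g(0)-h_E\|_\B=\|h_{\D\setminus E}\|_\B\lesssim\lambda.
\end{equation}
It remains to show that $h_E$ is in the required space whenever $\lambda$ exceeds the corresponding seminorm of $g$.

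If $\lambda>\lambda_0(g)$, then $E$ is relatively compact in $\D$. Thus $h_E'$ is bounded and $h_E\in\B_0$.

If $\lambda>\lambda_t(g)$, Lemma~\ref{lem:Stolz} allows us to split $E$ into finitely many measurable sets $E_j\subset\Gamma_M(\zeta_j)$. For $w\in E_j$ and $z\in\D$,
\begin{gather*}
|\zeta_j-w|\le M(1-|w|)\le M|1-\overline wz|,\\
|\zeta_j-z|\le|1-\overline wz|+|\zeta_j-w|\le(M+1)|1-\overline wz|.
\end{gather*}
Hence
\[
|h_{E_j}'(z)|\le2(2M+1)^3\|g\|_\B\int_\D\frac{dA(w)}{(|\zeta_j-z|+|\zeta_j-w|)^3}\le\frac{C(M)\|g\|_\B}{|\zeta_j-z|}.
\]
So $h_{E_j}\in\mathcal C_{\zeta_j}$ and $h_E=\sum_jh_{E_j}\in\B_{0,t}$. Together with \eqref{eq:cut}, this also proves the last assertion of the statement.

If $\lambda>\lambda_w(g)$, the closed sets
\[
F_n=\{\xi\in\T:\beta_g(s\xi)\le\lambda\text{ for }1-1/n\le s<1\}
\]
cover almost all of $\T$. A point $s\xi\in E$ has either $s<1-1/n$ or $\xi\notin F_n$. Integrating in $s$ by means of \eqref{eq:kernel}, we get
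\[
\beta_{h_E}(r\zeta)\lesssim\|g\|_\B\Bigl(n^3(1-r)+\int_{\T\setminus F_n}\frac{1-r^2}{|\xi-r\zeta|^2}\,dm(\xi)\Bigr).
\]
By Fatou's theorem on Poisson integrals, the right-hand side tends to $0$ as $r\to1$ for almost every $\zeta\in F_n$. Thus $h_E\in\B_{0,w}$.
\end{proof}

\begin{example}
We have $\B_0\subsetneq\B_{0,t}\subsetneq\B_{0,w}$. The first inclusion is clear, and the second holds because $\mathcal C_\zeta\subset\B_{0,w}$. The function $\log(1-z)$ is in $\mathcal C_1\setminus\B_0$. If $g(z)=\exp\frac{z+1}{z-1}$, then $\beta_g=2ve^{-v}$, where $v(z)=(1-|z|^2)/|1-z|^2$. So $\beta_g$ tends to $0$ along every radius, but it is a positive constant on each circle internally tangent to $\T$ at $1$. Hence $g\in\B_{0,w}\setminus\B_{0,t}$.
\end{example}

\section{Radial estimates in $RM(p,\infty)$}

\subsection{Failure of the converse Littlewood-Paley inequality}
The inequality $\rho_{p,q}(f'(z)(1-|z|))\lesssim\rho_{p,q}(f)$ holds when $p=+\infty$ \cite{ACR2} and when both exponents are finite \cite{ACR2,AG}. We show that it fails in all the other cases.

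\begin{proposition}\label{prop:LP}
Let $1\le p<+\infty$. For every $N\ge1$ there is $f\in RM(p,0)$ such that $\rho_{p,\infty}(f)\le2e$ and $\rho_{p,\infty}(f'(z)(1-|z|))\ge N$.
\end{proposition}
\begin{proof}
For $0<\e<1$ take $f(z)=\e^{1/p}(1-z)^{\frac{\e-1}p+iN}$, so that
\[
|f(z)|^p=\e|1-z|^{\e-1}e^{-Np\arg(1-z)}.
\]
This is at most a multiple of $(1-|z|)^{\e-1}$, hence $f\in RM(p,0)$. Moreover,
\[
\int_0^1|f'(r)|^p(1-r)^p\,dr\ge N^p\int_0^1\e(1-r)^{\e-1}\,dr=N^p,
\]
and Fatou's lemma gives $\rho_{p,\infty}(f'(z)(1-|z|))\ge N$.

Now let $z=re^{i\theta}$, $|\theta|\le\pi$. If $1-r\ge N|\theta|$, then $|\arg(1-z)|\le|\theta|/(1-r)\le1/N$, and so $|f(z)|^p\le e^p\e(1-r)^{\e-1}$. The other values of $r$ form an interval of length at most $N|\theta|$. There we use $|1-z|\ge|\theta|/\pi$ to get $|f(z)|^p\le2\pi\e e^{Np\pi/2}/|\theta|$. Therefore
\[
\rho_{p,\infty}(f)^p\le e^p+2\pi N\e\,e^{Np\pi/2},
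\]
which is at most $2e^p$ for small $\e$.
\end{proof}

\subsection{Control by a single radius}
For bounded sequences, one radius still gives qualitative information on a function and its derivative. The next lemma is a version for sequences of the theorem on non-tangential limits in \cite[Proposition 3.7]{ACR1}.

\begin{lemma}\label{lem:Lindelof}
Let $1\le p<+\infty$ and $M>1$. Let $\{F_n\}$ be bounded in $RM(p,\infty)$ and let $z_n\in\Gamma_M(1)$. If $\int_{|z_n|}^1|F_n(r)|^p\,dr\to0$, then
\[
(1-|z_n|)^{1/p}\bigl(|F_n(z_n)|+(1-|z_n|)|F_n'(z_n)|\bigr)\to0.
\]
\end{lemma}
\begin{proof}
Put $r_n=|z_n|$, $\varphi_n(w)=(w+r_n)/(1+r_nw)$ and $G_n=(F_n\circ\varphi_n)(\varphi_n')^{1/p}$. Then
\begin{equation}\label{eq:invariance}
(1-|w|^2)^{1/p}|G_n(w)|=(1-|\varphi_n(w)|^2)^{1/p}|F_n(\varphi_n(w))|.
\end{equation}
By Proposition~\ref{prop:known}(1), the sequence $\{G_n\}$ is locally bounded. Since
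\[
\int_0^1|G_n(r)|^p\,dr=\int_{r_n}^1|F_n(r)|^p\,dr\to0,
\]
each of its locally uniform limit points vanishes on $[0,1)$, and hence on $\D$. By Montel's theorem, $G_n\to0$ uniformly on compact sets.

Let $\Delta_n$ be the closed disc of centre $z_n$ and radius $(1-r_n)/2$. For $z\in\Delta_n$ we have $|1-r_nz|\le(1-r_n)+|1-z|\le(M+2)(1-r_n)$, and so
\[
1-|\varphi_n^{-1}(z)|^2=\frac{(1-r_n^2)(1-|z|^2)}{|1-r_nz|^2}\ge\frac1{2(M+2)^2}.
\]
Thus all the sets $\varphi_n^{-1}(\Delta_n)$ lie in one compact subset of $\D$. By \eqref{eq:invariance}, we get $(1-r_n)^{1/p}\max_{\Delta_n}|F_n|\to0$, and Cauchy's estimate on $\Delta_n$ finishes the proof.
\end{proof}

In the following proof we compare each radius with $[0,1)$, as in \cite[Example 5.5]{ACR2}.

\begin{proposition}\label{prop:radius}
Let $1\le p<+\infty$, $\zeta\in\T$ and $h\in\mathcal C_\zeta$. If $\{f_n\}$ is bounded in $RM(p,\infty)$ and $R_p(f_n,\zeta)\to0$, then $\rho_{p,\infty}(T_hf_n)\to0$.
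\end{proposition}
\begin{proof}
We may assume that $\zeta=1$, $\rho_{p,\infty}(f_n)\le1$ and $\beta_h(z)\le(1-|z|)/|1-z|\le1$. Define
\[
\eta_n=\sup_{z\in\D}\Bigl(\frac{1-|z|}{|1-z|}\Bigr)^{1/2}(1-|z|)^{1/p}\bigl(|f_n(z)|+(1-|z|)|f_n'(z)|\bigr).
\]
For each $M>1$, the supremum over $\Gamma_M(1)$ tends to $0$ by Lemma~\ref{lem:Lindelof}, and the supremum over its complement is $\lesssim M^{-1/2}$ by Proposition~\ref{prop:known}(1). Hence $\eta_n\to0$.

Fix $\theta$ with $0<|\theta|\le\pi$ and put $t=|\theta|/\pi$. Since $|1-re^{i\theta}|\ge t$,
\[
\int_{1-t}^1|(\beta_hf_n)(re^{i\theta})|^p\,dr\le\eta_n^p\int_{1-t}^1\Bigl(\frac{1-r}t\Bigr)^{p/2}\frac{dr}{1-r}=\frac2p\,\eta_n^p.
\]
If $r\le1-t$, the circular arc from $r$ to $re^{i\theta}$ lies in $\Gamma_5(1)$. Integrating $f_n'$ along it, we obtain
\[
|f_n(re^{i\theta})|\le|f_n(r)|+\sqrt5\,\pi\,\eta_n\,t\,(1-r)^{-1-\frac1p}.
\]
The norm of $t(1-r)^{-1-1/p}$ in $L^p[0,1-t]$ is at most $1$. These estimates and Proposition~\ref{prop:known}(2) give
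\[
\rho_{p,\infty}(T_hf_n)\le p\,\rho_{p,\infty}(\beta_hf_n)\lesssim R_p(f_n,1)+\eta_n\to0.\qedhere
\]
\end{proof}

\section{Weak essential norm of the integration operator $T_g$}

If $p<+\infty$, Proposition~\ref{prop:known}(2) shows that, on $RM(p,q)$,
\begin{equation}\label{eq:upper}
\|T_g-T_h\|\le p\,\|g-h\|_\B,\qquad g,h\in\B.
\end{equation}
In particular, $\|T_g\|_w\le\|T_g\|_e\le p\dist(g,\B_0)$.

\subsection{The case $q=+\infty$}
In this subsection $p$ is finite. The lower bound adapts the construction of copies of $\ell^\infty$ in \cite[Section 2]{ACR1}.

\begin{proposition}\label{prop:tangential}
Let $1\le p<+\infty$ and $g\in\B$. On $RM(p,\infty)$ we have $\|T_g\|_w\gtrsim\lambda_t(g)$. If $g\notin\B_{0,t}$, then $T_g$ fixes a copy of $\ell^\infty$.
\end{proposition}
\begin{proof}
Let $0<\lambda<\lambda_t(g)$. Take a tangential sequence $z_n=(1-\e_n)\zeta_n\to\zeta$, with $\zeta_n\in\T$ and $\e_n\le1/2$, such that $\beta_g(z_n)>\lambda$. The numbers $d_n=|\zeta_n-\zeta|$ tend to $0$, and $d_n/\e_n\ge|z_n-\zeta|/\e_n-1\to+\infty$. Passing to a subsequence, we may assume that
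\[
d_{n+1}\le d_n/4,\qquad\e_n\le2^{-n}d_n.
\]
The arcs $\{\xi\in\T:|\xi-\zeta_n|<d_n/2\}$ are then pairwise disjoint. By \eqref{eq:test1}, we have $R_p(u_{z_n},\xi)\lesssim1$ on the $n$-th arc and $R_p(u_{z_n},\xi)\lesssim4^{-n}$ outside it. Thus $\sum_nR_p(u_{z_n},\xi)\lesssim1$ for every $\xi\in\T$.

For $\alpha\in\ell^\infty$, the series $J\alpha=\sum_n\alpha_nu_{z_n}$ converges uniformly on compact sets, because $\sum_n\e_n^2<+\infty$. By the previous estimate, $J:\ell^\infty\to RM(p,\infty)$ is bounded. Moreover, $\rho_{p,\infty}(u_{z_n})\lesssim1$, while $\rho_{p,\infty}(T_gu_{z_n})\gtrsim\lambda$ by \eqref{eq:test2} and Proposition~\ref{prop:known}(1). Both assertions now follow from Lemma~\ref{lem:linfty}.
\end{proof}

\begin{theorem}\label{thm:pinfty}
Let $1\le p<+\infty$ and $g\in\B$, and let $T_g$ act on $RM(p,\infty)$. The following are equivalent:
\begin{enumerate}
\item $g\in\B_{0,t}$.
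\item For every $\lambda>0$, the set $\{\beta_g>\lambda\}$ is covered by finitely many Stolz regions.
\item $T_g(RM(p,\infty))\subset RM(p,0)$.
\item $T_g$ does not fix a copy of $\ell^\infty$.
\end{enumerate}
If $p>1$, they are also equivalent to the weak compactness of $T_g$, and
\[
\|T_g\|_w\asymp\dist(g,\B_{0,t})\asymp\lambda_t(g).
\]
\end{theorem}
\begin{proof}
Statements (1) and (2) are equivalent by Lemma~\ref{lem:Stolz}. Since $RM(p,0)$ is separable, (3) implies (4). By Proposition~\ref{prop:tangential}, (4) implies (1).

To see that (1) implies (3) we may assume, by Proposition~\ref{prop:dist} and \eqref{eq:upper}, that $g\in\mathcal C_\zeta$ for some $\zeta$. Let $f\in RM(p,\infty)$ and $f_s(z)=f(sz)$, $1/2\le s<1$. These functions form a bounded subset of $RM(p,0)$. The continuity of dilations in $L^p[0,1]$ gives $R_p(f-f_s,\zeta)\to0$ as $s\to1$. By Proposition~\ref{prop:radius}, $T_gf_s\to T_gf$ in norm. Since $T_gf_s\in RM(p,0)$, we get $T_gf\in RM(p,0)$.

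Now let $p>1$ and $h\in\mathcal C_\zeta$. We claim that $T_h$ is weakly compact. By Montel's theorem and Fatou's lemma, a bounded sequence in $RM(p,\infty)$ has a subsequence converging uniformly on compact sets to an element of the space. So it is enough to show that $T_hf_n\to0$ weakly whenever $\{f_n\}$ is bounded and tends to $0$ uniformly on compact sets.

If this fails, there is $\Lambda\in(RM(p,\infty))^*$ such that $\operatorname{Re}\Lambda(T_hf_n)\ge1$ along a subsequence. Since $p>1$, the functions $r\mapsto f_n(r\zeta)$ tend weakly to $0$ in $L^p[0,1]$. By Mazur's theorem, there are convex combinations $v_k$ of the subsequence with $R_p(v_k,\zeta)\to0$. Proposition~\ref{prop:radius} gives $T_hv_k\to0$, although $\operatorname{Re}\Lambda(T_hv_k)\ge1$. This contradiction proves the claim.

By Proposition~\ref{prop:dist} and \eqref{eq:upper}, $T_h$ is weakly compact for every $h\in\B_{0,t}$. Therefore $\|T_g\|_w\le p\dist(g,\B_{0,t})\lesssim\lambda_t(g)$, and the reverse inequality is Proposition~\ref{prop:tangential}.
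\end{proof}

For $p=1$ non-tangential sequences also matter. We apply Lemma~\ref{lem:Lindelof} to the approximating operator, so that the constants do not depend on the aperture of the Stolz region.

\begin{theorem}\label{thm:1infty}
Let $g\in\B$. On $RM(1,\infty)$ we have $\|T_g\|_w\asymp\|T_g\|_e\asymp\dist(g,\B_0)$.
\end{theorem}
\begin{proof}
By \eqref{eq:upper} and Proposition~\ref{prop:dist}, it suffices to prove that $\lambda_0(g)\lesssim\|T_g\|_w$. Take $z_n\to\zeta\in\T$ with $|z_n|\ge1/2$ and $\beta_g(z_n)\to\lambda_0(g)$. After a rotation, $\zeta=1$. If $\{z_n\}$ has a tangential subsequence, then $\lambda_0(g)=\lambda_t(g)$ and Proposition~\ref{prop:tangential} applies.

Otherwise $\{z_n\}\subset\Gamma_M(1)$ for some $M$. Let $W$ be weakly compact on $RM(1,\infty)$ and put $F_n=Wu_{z_n}$. The restrictions of the $F_n$ to $[0,1)$ form a relatively weakly compact subset of $L^1[0,1]$. By the Dunford-Pettis theorem, $\int_{|z_n|}^1|F_n(r)|\,dr\to0$, and Lemma~\ref{lem:Lindelof} yields $(1-|z_n|)^2F_n'(z_n)\to0$. By \eqref{eq:test1}, \eqref{eq:test2} and Proposition~\ref{prop:known}(1),
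\[
\beta_g(z_n)\lesssim(1-|z_n|)^2|(T_gu_{z_n})'(z_n)|\lesssim\|T_g-W\|+(1-|z_n|)^2|F_n'(z_n)|.
\]
Letting $n\to\infty$, we get $\lambda_0(g)\lesssim\|T_g-W\|$.
\end{proof}

\subsection{The case $p=1$}
The covering and the test functions below follow \cite[Theorem 6.8]{ACR2}. We add random signs, which leads to a lower bound that is linear in $\lambda_w(g)$.

\begin{theorem}\label{thm:1q}
Let $1<q<+\infty$ and $g\in\B$. On $RM(1,q)$ we have $\|T_g\|_w\asymp\dist(g,\B_{0,w})\asymp\lambda_w(g)$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:known}(3) and~\ref{prop:dist} and by \eqref{eq:upper}, it suffices to prove that $\lambda\lesssim\|T_g-W\|$ whenever $0<\lambda<\lambda_w(g)$ and $W$ is weakly compact. Since $RM(1,q)$ embeds continuously in $L^1(\D,dA)$, the Dunford-Pettis theorem shows that
\[
\omega(\delta):=\sup_{\rho_{1,q}(f)\le1}\int_{\{|z|\ge1-2\delta\}}|Wf|\,dA\to0\qquad\text{as }\delta\to0.
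\]
Choose a compact set $K\subset\T$ of positive measure such that $\limsup_{r\to1}\beta_g(r\zeta)>\lambda$ for all $\zeta\in K$, and fix $0<\delta<1/2$. The interiors of the arcs $I_a$ with $1-|a|<\delta$ and $\beta_g(a)>\lambda$ cover $K$. By compactness and Vitali's covering lemma, there are finitely many such points $a_k=(1-\e_k)\zeta_k$ whose arcs are pairwise disjoint and satisfy
\[
s:=\sum_k\e_k\asymp m(U)\gtrsim m(K),\qquad\text{where }U=\bigcup_kI_{a_k}.
\]

For signs $\sigma_k=\pm1$, put $f=\sum_k\sigma_k\e_k^{1/q}u_{a_k}$. Let $\phi\ge0$ be in the unit ball of $L^{q'}(\T)$ and let $\mathcal M$ be the Hardy-Littlewood maximal operator. By \eqref{eq:test1} and the boundedness of $\mathcal M$ on $L^{q'}(\T)$,
\begin{align*}
\int_\T R_1(f,\xi)\phi(\xi)\,dm(\xi)&\lesssim\sum_k\int_\T\frac{\e_k^2\,\phi(\xi)}{(\e_k+|\xi-\zeta_k|)^2}\,dm(\xi)\\
&\lesssim\sum_k\e_k\inf_{I_{a_k}}\mathcal M\phi\lesssim\int_U\mathcal M\phi\,dm\lesssim s^{1/q}.
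\end{align*}
Thus $\rho_{1,q}(f)\lesssim s^{1/q}$ for every choice of signs. The average of $\sigma_kf(a_k)$ over all the choices is $\e_k^{1/q}u_{a_k}(a_k)\ge1/(8\e_k)$. Hence we can fix the signs so that $\sum_k\e_k^2|f(a_k)|\ge s/8$. Since $\e_k|g'(a_k)|\ge\lambda/2$, it follows from \eqref{eq:local} and H\"older's inequality that
\begin{align*}
\lambda s&\lesssim\sum_k\e_k^3|(T_gf)'(a_k)|\lesssim\int_{\bigcup_kQ_{a_k}}|T_gf|\,dA\\
&\lesssim\int_UR_1((T_g-W)f,\xi)\,dm(\xi)+\omega(\delta)\rho_{1,q}(f)\\
&\lesssim s^{1/q'}s^{1/q}\|T_g-W\|+s^{1/q}\omega(\delta).
\end{align*}
Therefore $\lambda\lesssim\|T_g-W\|+m(K)^{-1/q'}\omega(\delta)$, and we let $\delta\to0$.
\end{proof}

\subsection{The case $q=1$}
Here the argument given for $H^1$ in \cite{LMN} adapts directly.

\begin{theorem}\label{thm:p1}
Let $1\le p<+\infty$ and $g\in\B$. On $RM(p,1)$ we have $\|T_g\|_w\asymp\|T_g\|_e\asymp\dist(g,\B_0)$.
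\end{theorem}
\begin{proof}
Let $W$ be weakly compact on $RM(p,1)$. By Lemma~\ref{lem:test}, for $|a|\ge1/2$,
\[
\beta_g(a)\lesssim\int_{I_a}R_p(T_gu_a,\xi)\,dm(\xi)\lesssim\|T_g-W\|+\int_{I_a}R_p(Wu_a,\xi)\,dm(\xi).
\]
The functions $Wu_a$ form a relatively weakly compact subset of $L^1(\T,L^p[0,1])$. By the Dunford-Pettis theorem, the last integral tends to $0$ as $|a|\to1$. Hence $\lambda_0(g)\lesssim\|T_g\|_w$, and we conclude with \eqref{eq:upper} and Proposition~\ref{prop:dist}.
\end{proof}

\subsection{The case $p=q=+\infty$}
From now on all the operators act on $H^\infty$. The shift $S$ is an isometry, so the sequence $\{\|T_gS^N\|\}$ is non-increasing.

\begin{theorem}\label{thm:Hinfty}
Let $T_g$ be bounded on $H^\infty$ and let $\sigma=\lim_N\|T_gS^N\|$. Then $\|T_g\|_w=\|T_g\|_e=\sigma$. If $\sigma>0$, then $T_g$ fixes a copy of $\ell^\infty$.
\end{theorem}
\begin{proof}
Since $g-g(0)=T_g1$ is bounded, there is $B>0$ such that $|g'(z)|\le B/(1-|z|)$ on $\D$. For $N\ge1$ define
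\begin{equation}\label{eq:KN}
K_Nf(z)=z\int_0^1(1-t^N)f(tz)g'(tz)\,dt.
\end{equation}
As $(1-t^N)|g'(tz)|\le NB$, we have
\[
\|K_Nf\|_\infty\le NB\int_0^1\max_{|w|\le t}|f(w)|\,dt.
\]
By Montel's theorem and dominated convergence, $K_N$ is compact. Moreover,
\[
z^N(T_g-K_N)f(z)=z\int_0^1(tz)^Nf(tz)g'(tz)\,dt=T_gS^Nf(z).
\]
Hence $\|T_g-K_N\|=\|T_gS^N\|$, and so $\|T_g\|_w\le\|T_g\|_e\le\sigma$.

For the lower bound, choose $h_n$ in the unit ball of $H^\infty$ and $z_n=r_n\zeta_n$, with $0\le r_n<1$ and $\zeta_n\in\T$, such that
\[
|T_gS^nh_n(z_n)|\ge\sigma-1/n.
\]
We restrict $n$ to an infinite set along which $\zeta_n$ converges to some $\zeta$. For $\eta_n>0$ consider
\[
\psi_n(z)=\frac1{1+\sqrt n\,(1-\overline{\zeta_n}z)},\qquad\chi_n(z)=\frac{1-\overline\zeta z}{\eta_n+1-\overline\zeta z}.
\]
Both functions are continuous and of modulus at most $1$ on $\overline\D$, because $\operatorname{Re}(1-w)\ge0$ for $|w|\le1$. Since $|1-\psi_n(r\zeta_n)|\le\sqrt n\,(1-r)$,
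\[
\int_0^{r_n}|1-\psi_n(r\zeta_n)|\,r^n\,|g'(r\zeta_n)|\,dr\le B\sqrt n\int_0^1r^n\,dr\le\frac B{\sqrt n}.
\]
As $\eta_n\to0$, the function $\chi_n$ tends to $1$ uniformly on the segment $[0,z_n]$. So we can fix $\eta_n$ such that
\[
\int_0^{r_n}|1-\chi_n(r\zeta_n)|\,|g'(r\zeta_n)|\,dr\le\frac1n.
\]
Put $\varphi_n=\psi_n\chi_n$ and $f_n=\varphi_n\,S^nh_n$. From $|1-\varphi_n|\le|1-\psi_n|+|1-\chi_n|$ we obtain
\begin{equation}\label{eq:fn}
\|f_n\|_\infty\le1,\qquad|T_gf_n(z_n)|\ge\sigma-\frac2n-\frac B{\sqrt n}.
\end{equation}

Each $\varphi_n$ vanishes at $\zeta$, and $\varphi_n\to0$ uniformly outside every neighbourhood of $\zeta$. Therefore we can choose inductively indices $n_k\uparrow\infty$ and radii $\delta_k\downarrow0$ such that
\[
|\varphi_{n_k}(z)|\le2^{-k}\qquad\text{unless}\quad\delta_{k+1}\le|z-\zeta|<\delta_k.
\]
Indeed, given $\delta_k$, we first take $n_k$ large and then $\delta_{k+1}$ small. These annuli are disjoint, and each compact subset of $\D$ meets only finitely many of them. Thus $\sum_k|f_{n_k}|$ converges uniformly on compact sets and is at most $2$. Consequently $J\alpha=\sum_k\alpha_kf_{n_k}$ defines a bounded operator $J:\ell^\infty\to H^\infty$. By \eqref{eq:fn} and Lemma~\ref{lem:linfty}, $\|T_g\|_w\ge\sigma$, and $T_g$ fixes a copy of $\ell^\infty$ if $\sigma>0$.
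\end{proof}

To write $\sigma$ in terms of the symbol, recall that the norm of the space $\K$ of Cauchy transforms of measures on $\T$ is
\[
\|G\|_\K=\sup\Bigl\{\Bigl|\sum_{k\ge0}\widehat G(k)\widehat F(k)\Bigr|:\ F\text{ a polynomial},\ \|F\|_\infty\le1\Bigr\},
\]
where the hats denote Taylor coefficients. Following \cite{CPPR}, where $N=0$, put
\[
G_{z,N}(w)=\int_0^z\frac{u^Ng'(u)}{1-uw}\,du.
\]
Then $T_gS^NF(z)=\sum_k\widehat{G_{z,N}}(k)\widehat F(k)$ for every polynomial $F$. Approximating bounded functions by their Fej\'er means, we get $\|T_gS^N\|=\sup_{z\in\D}\|G_{z,N}\|_\K$.

\begin{corollary}\label{cor:Hinfty}
If $T_g$ is bounded on $H^\infty$, the following are equivalent:
\begin{enumerate}
\item $T_g$ is compact.
\item $T_g$ is weakly compact.
\item $T_g$ maps $H^\infty$ into the disc algebra.
\item $T_g$ does not fix a copy of $\ell^\infty$.
\item $\lim_{N\to\infty}\sup_{z\in\D}\|G_{z,N}\|_\K=0$.
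\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:Hinfty}, statements (1), (2) and (5) are equivalent and follow from (4). The disc algebra is separable, so (3) implies (4). By dominated convergence, the function $K_Nf$ in \eqref{eq:KN} is continuous on $\overline\D$. Since $\|T_g-K_N\|=\|T_gS^N\|$, (5) implies (3).
\end{proof}

The equivalence of (2) and (3) is the result of \cite{CPPR} quoted in the introduction. One would like to replace (5) by a condition that avoids $\K$. The next result shows that any such condition must still decide whether an arbitrary bounded sequence of polynomials in $\K$ tends to zero. Symbols that oscillate in the variable $\log(1-z)$ were used by F.~Nazarov, P.~Ivanisvili, A.~Logunov and D.~M.~Stolyarov \cite[Section 4]{SSV}. They showed that $T_g$ may be bounded on $H^\infty$ although $g$ does not have bounded radial variation, disproving a conjecture of \cite{AJS}.

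Given a polynomial $P$ and $0<\e<1$, define $g_{P,\e}$ by $g_{P,\e}(0)=0$ and
\[
g_{P,\e}'(z)=\e(1-z)^{\e-1}P\bigl(e^{\pi/2}(1-z)^i\bigr).
\]
Since $|(1-z)^i|\le e^{\pi/2}$, we have
\begin{equation}\label{eq:gP}
|g_{P,\e}'(z)|\le C(P)\,\e\,|1-z|^{\e-1}.
\end{equation}

\begin{proposition}\label{prop:Cauchy}
\leavevmode
\begin{enumerate}
\item For every polynomial $P$ and all sufficiently small $\e$,
\[
\tfrac12\|P\|_\K\le\|T_{g_{P,\e}}\|\le2\|P\|_\K.
\]
\item Let $\{P_n\}$ be a sequence of polynomials that is bounded in $\K$, and let $g(z)=\sum_{n\ge1}g_{P_n,\e_n}(e^{-i/n}z)$. If each $\e_n$ is sufficiently small, then $T_g$ is bounded and
\[
\tfrac12\limsup_n\|P_n\|_\K\le\|T_g\|_w\le2\limsup_n\|P_n\|_\K.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $P(w)=\sum_kc_kw^k$, and assume that $P\ne0$. The map $z=1-e^{-s}$ takes $\Omega=\{x+iy:|y|<\pi/2,\ e^{-x}<2\cos y\}$ conformally onto $\D$. With $\tilde f(s)=f(1-e^{-s})$,
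\begin{equation}\label{eq:strip}
T_{g_{P,\e}}f(z)=\sum_kc_ke^{k\pi/2}\int_0^s\e\,e^{-(\e+ik)u}\tilde f(u)\,du.
\end{equation}

Let $F$ be a polynomial with $\|F\|_\infty\le1$ and take $\tilde f(u)=F(e^{iu-\pi/2})$, so that $\|f\|_\infty\le1$. As $s\to+\infty$ along the real axis, \eqref{eq:strip} tends to
\[
\sum_{j,k}c_k\widehat F(j)\,e^{(k-j)\pi/2}\frac{\e}{\e+i(k-j)}.
\]
This tends to $\sum_kc_k\widehat F(k)$ as $\e\to0$. Thus $\liminf_{\e\to0}\|T_{g_{P,\e}}\|\ge\|P\|_\K$.

Now let $L=\limsup_{\e\to0}\|T_{g_{P,\e}}\|$. Choose $\e_n\to0$, functions $f_n$ with $\|f_n\|_\infty\le1$ and points $s_n\in\Omega$ for which the modulus of \eqref{eq:strip} tends to $L$. For each fixed $k\in\mathbb Z$, the integrand in \eqref{eq:strip} is $O(\e_n)$ uniformly on $\Omega$, so paths of bounded length contribute nothing in the limit. We may therefore replace $s_n$ by $x_n=\operatorname{Re}s_n$, and $x_n\to+\infty$ because $L>0$. Passing to a subsequence, the limits
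\[
a_k=\lim_n\int_0^{x_n}\e_ne^{-(\e_n+ik)x}\tilde f_n(x)\,dx,\qquad k\in\mathbb Z,
\]
exist, and $L=|\sum_kc_ka_ke^{k\pi/2}|$.

Given $|y|<\pi/2$, take $b>0$ with $b+iy\in\Omega$. Shifting the path of integration, we get
\[
a_ke^{-ky}=\lim_n\int_b^{x_n}\e_ne^{-\e_nx}e^{-ikx}\tilde f_n(x+iy)\,dx.
\]
Hence every trigonometric polynomial $V(x)=\sum_kv_ke^{-ikx}$ satisfies
\[
\Bigl|\sum_kv_ka_ke^{-ky}\Bigr|\le\lim_n\int_0^\infty\e_ne^{-\e_nx}|V(x)|\,dx=\frac1{2\pi}\int_0^{2\pi}|V(x)|\,dx.
\]
Letting $y\to-\pi/2$, we see that the numbers $a_ke^{k\pi/2}$ are the Fourier coefficients of a function $\Phi$ in the unit ball of $L^\infty(\T)$. Letting $y\to\pi/2$, we get $|a_k|\le e^{k\pi/2}$, that is, $|\widehat\Phi(k)|\le e^{k\pi}$. Therefore $F(w)=\sum_{k\ge0}\widehat\Phi(k)w^k$ satisfies
\[
\|F\|_\infty\le1+\sum_{k<0}e^{k\pi}<2.
\]
Using the Fej\'er means of $F$, we conclude that $L=|\sum_kc_k\widehat F(k)|<2\|P\|_\K$.

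(2) Let $\zeta_n=e^{i/n}$ and $g_n(z)=g_{P_n,\e_n}(\overline{\zeta_n}z)$, and take pairwise disjoint open arcs $U_n\ni\zeta_n$. By \eqref{eq:gP}, if $\e_n$ is small enough, then (1) holds for $P_n$ and
\[
|(z-\zeta_n)g_n'(z)|\le2^{-n}\ \text{ for }z\in\D,\qquad|g_n'(r\xi)|\le2^{-n}\ \text{ for }\xi\in\T\setminus U_n,\ 0\le r<1.
\]
By the first bound, $g=\sum_ng_n$ converges uniformly on compact sets. By the second, on each radius all the terms of $\sum_nT_{g_n}S^Nf$, with at most one exception, are bounded by $2^{-n}\|f\|_\infty/(N+1)$. Thus
\[
\Bigl|\,\|T_gS^N\|-\sup_n\|T_{g_n}S^N\|\,\Bigr|\le\frac1{N+1},\qquad N\ge0,
\]
and in particular $T_g$ is bounded. Since $|z^N-\zeta_n^N|\le N|z-\zeta_n|$, the first bound also gives
\[
\|T_{g_n}\|-N2^{-n}\le\|T_{g_n}S^N\|\le\|T_{g_n}\|.
\]
Finally, for each fixed $n$, \eqref{eq:gP} shows that $\|T_{g_n}S^N\|\le C(P_n)\int_0^1r^N(1-r)^{\e_n-1}\,dr\to0$ as $N\to\infty$. It follows that $\lim_N\|T_gS^N\|=\limsup_n\|T_{g_n}\|$, and we apply (1) and Theorem~\ref{thm:Hinfty}.
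\end{proof}

\begin{remark}
Take $P_n(w)=w$ for all $n$, so that $\|P_n\|_\K=1$, and take $\e_n\le2^{-n}$. Then
\[
g_n(z)=\frac{e^{\pi/2}\e_n}{\e_n+i}\Bigl(1-(1-\overline{\zeta_n}z)^{\e_n+i}\Bigr).
\]
This function is continuous on $\overline\D$, with $\|g_n\|_\infty\lesssim\e_n$ and $\rho_{1,\infty}(g_n')\le e^\pi$. So $g$ belongs to the disc algebra and has bounded radial variation, since $\rho_{1,\infty}(g')\le e^\pi+1$. However, $T_g$ is not weakly compact, and by Corollary~\ref{cor:Hinfty} it does not map $H^\infty$ into the disc algebra. The introduction of the arXiv version of \cite{CPPR} announces that every symbol in the disc algebra with bounded radial variation has this mapping property. The example shows that this assertion needs an additional hypothesis. None of our proofs depends on it.
\end{remark}

\end{document}
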